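\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\q}{{\vec q}}
\newcommand{\n}{{\vec n}}
\newcommand{\kk}{{\vec k}}
\newcommand{\lv}{{\vec l}}
\newcommand{\qm}{\bm{q}}

\title[Growth of multilinear Marcinkiewicz-Zygmund constants]{The order of growth of the multilinear Marcinkiewicz-Zygmund constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vector-valued inequalities, multilinear operators, asymptotics of best constants}
\subjclass[2020]{Primary: 47H60, 47A63. Secondary: 46B09}

\begin{document}

\begin{abstract}
Consider the smallest constant $C$ such that
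$$
\Big\| \Big(\sum_{k_1, \dots, k_m} |T(f_{k_1}^1, \dots, f_{k_m}^m)|^r\Big)^{1/r} \Big\|_{L^p} \leq C \|T\| \prod_{i=1}^m \Big\| \Big(\sum_{k_i=1}^{n_i} |f_{k_i}^i|^r\Big)^{1/r} \Big\|_{L^{q_i}}
$$
for all multilinear operators $T\colon L^{q_1}\times\cdots\times L^{q_m}\to L^p$. We determine the exact order of $C$ as a function of $n_1,\dots,n_m$, logarithmic factors included, for all exponents $0<p,q_1,\dots,q_m,r\le\infty$. In two regions the order can differ from that of the product of the linear constants. For $2<r<p<\infty$ it is a product of logarithms raised to the power $\frac{(p-1)(r-2)}{r(p-2)}$. For $p=\infty$ it is given by a linear program, with no logarithmic loss at the critical exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

In 1939, Marcinkiewicz and Zygmund \cite{MarZyg} showed that, for certain exponents, every bounded linear operator from $L^q$ to $L^p$ acts boundedly on $\ell^r$-valued functions. The quantitative form of their problem asks for the largest norm $k^{(n)}_{q,p}(r)$ that the $\ell^r_n$-valued extension of a norm one operator can have. For $1\le p,q,r\le\infty$, the work of Gasch and Maligranda \cite{GasMal} and of Defant and Junge \cite{DefJun} tells when these numbers are bounded and how fast they grow otherwise. See also \cite{RubTor}, and \cite{BonCarMaz,BonCarMaz2} for recent versions with variable exponents.

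This article deals with the growth problem for multilinear operators. Given a finite family of functions $f=(f_k)_k$, put $\|f\|_{L^q(\ell^r)}=\|(\sum_k|f_k|^r)^{1/r}\|_{L^q}$. If $T$ is $m$-linear and $f^i=(f^i_k)_{k=1}^{n_i}$, we write $T(f^1,\dots,f^m)$ for the family of all the functions $T(f^1_{k_1},\dots,f^m_{k_m})$, indexed by $\kk=(k_1,\dots,k_m)$. For $\q=(q_1,\dots,q_m)$ and $\n=(n_1,\dots,n_m)$, let $k^{(\n)}_{\q,p}(r)$ be the least $C$ such that
\begin{equation}\label{MZ}
\|T(f^1,\dots,f^m)\|_{L^p(\ell^r)}\le C\|T\|\prod_{i=1}^m\|f^i\|_{L^{q_i}(\ell^r)}
\end{equation}
for all $\sigma$-finite measures, all bounded $m$-linear operators $T\colon L^{q_1}(\mu_1)\times\cdots\times L^{q_m}(\mu_m)\to L^p(\nu)$ between real spaces, and all families $f^i$ of length $n_i$. We use the superscript $(n)$ when all the lengths equal $n$, and we set $k_{\q,p}(r)=\sup_nk^{(n)}_{\q,p}(r)$.

The case $r=2$ of \eqref{MZ} is due to Grafakos and Martell \cite{GraMar} and to Bombal, P\'erez-Garc\'ia and Villanueva \cite{BomPerVil}. General $r$ was studied by Carando, Mazzitelli and Ombrosi, whose criterion can be summarized as follows.

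\begin{theorem}[{\cite[Theorem 1.3]{CMO}}]\label{thm CMO}
Let $1\le q_1,\dots,q_m,r\le\infty$, $1\le p<\infty$ and $\qm=\max_iq_i$. Outside the region $2<r<p<\qm$, the constant $k_{\q,p}(r)$ is finite if and only if the linear constant $k_{\qm,p}(r)$ is finite.
\end{theorem}

They also proved that $k_{\q,p}(r)=\prod_ik_{q_i,p}(r)$ in several cases, and that the same identity holds for each fixed $n$ when $p=r$. For $p=\infty$ they obtained a lower bound for $k^{(n)}_{\q,\infty}(r)$ by a power of $n$. In the region $2<r<p<\qm$, and for an interval of values of $r$ when $p=\infty$, they left even the boundedness of the constants undecided.

Our main result replaces the alternative between finite and infinite by a two-sided estimate. It holds for arbitrary lengths and for all exponents, including those below one. Throughout the article we write $x_+=\max\{x,0\}$ and
$$
\bar q_i=\min\{q_i,2\},\qquad \gamma_i=\frac1r-\frac1{\bar q_i},\qquad \delta_i=\Big(1-\frac1{\bar q_i}\Big)_+ .
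$$

\begin{theorem}\label{main theorem}
Let $m\in\N$ and $0<p,q_1,\dots,q_m,r\le\infty$. The following estimates hold for all $\n\in\N^m$, with constants that depend only on $m,\q,p,r$.
\begin{enumerate}
\item[\rm (i)] Suppose $p<\infty$.
\begin{enumerate}
\item[\rm (ia)] If $r\le2$, then
$$
k^{(\n)}_{\q,p}(r)\asymp\prod_{i=1}^mn_i^{(\gamma_i)_+}\prod_{i:\ p<q_i=r<2}(\log2n_i)^{1/r}.
$$
\item[\rm (ib)] If $r>\max\{p,2\}$ and $B=\{i: q_i>1\text{ or }p<q_i=1\}$, then
$$
k^{(\n)}_{\q,p}(r)\asymp\prod_{i\in B}n_i^{\frac1{\max\{p,2\}}-\frac1r}.
$$
\item[\rm (ic)] If $2<r=p$, then
$$
k^{(\n)}_{\q,p}(r)\asymp\prod_{i:\ q_i>p}(\log2n_i)^{1/p'}.
$$
\item[\rm (id)] If $2<r<p$, let $A$ consist of all the indices with $q_i>p$ and, if there are indices with $q_i=p$, of one of these for which $n_i$ is largest. Then
$$
k^{(\n)}_{\q,p}(r)\asymp\left(\frac{\prod_{i\in A}\log2n_i}{\max_{i\in A}\log2n_i}\right)^{\beta},\qquad \beta=\frac{(p-1)(r-2)}{r(p-2)},
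$$
where the quotient is read as $1$ if $A$ is empty.
\end{enumerate}
\item[\rm (ii)] Suppose $p=\infty$. Then
$$
k^{(\n)}_{\q,\infty}(r)\asymp\min\Big\{\prod_{i=1}^mn_i^{(\gamma_i-\theta_i\delta_i)_+}:\ \theta_i\ge0,\ \theta_1+\cdots+\theta_m=1\Big\}.
$$
\end{enumerate}
\end{theorem}

The main parts are (id) and (ii). In (id), and in (ii) with $r\ge1$, all the linear constants $k_{q_i,p}(r)$ are finite, so any growth comes from the interaction between the variables. For equal lengths we get the following description of the two regions that were left open in \cite{CMO}.

\begin{corollary}\label{equal lengths}
\begin{enumerate}
\item[\rm (i)] Let $2<r<p<\qm$. Then $k^{(n)}_{\q,p}(r)\asymp(\log2n)^{\beta D}$, where
$$
D=\min\big\{\#\{i:q_i>p\},\ \#\{i:q_i\ge p\}-1\big\}.
$$
In particular, $k_{\q,p}(r)<\infty$ if and only if just one index satisfies $q_i\ge p$.
\item[\rm (ii)] Let $r\ge1$. Then $k^{(n)}_{\q,\infty}(r)\asymp n^\kappa$, where $\kappa$ is the minimum of $\sum_i(\gamma_i-\theta_i\delta_i)_+$ over all probability vectors $\theta$. In particular, $k_{\q,\infty}(r)<\infty$ if and only if
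$$
\sum_{i:\ \bar q_i>r}\Big(1-\frac{(\bar q_i)'}{r'}\Big)\le1 .
$$
\end{enumerate}
\end{corollary}

For example, $k^{(n)}_{(5,4),4}(3)\asymp\sqrt{\log2n}$, while $k_{(5,q),4}(3)<\infty$ for every $q<4$. For $\q=(3/2,2)$ and $r\ge1$ we get $k^{(n)}_{\q,\infty}(r)\asymp n^{(1-5/r')_+/3}$. This is unbounded precisely for $r<5/4$, whereas \cite[Proposition 1.7]{CMO} covers $r<6/5$.

Parts (ia), (ib) and (ic) reduce to linear estimates by means of the next result, which extends \cite[Proposition 1.4]{CMO}.

\begin{proposition}\label{product}
For all $0<p,q_1,\dots,q_m,r\le\infty$ and all $\n$,
$$
\prod_{i=1}^mk^{(n_i)}_{q_i,p}(r)\le k^{(\n)}_{\q,p}(r)\le\prod_{i=1}^mk^{(n_i)}_{q_i,\min\{p,r\}}(r).
$$
The first inequality is an equality if $p\le r$, and also if at most one $q_i$ exceeds $r$.
\end{proposition}

In particular, the product formula holds in case (iic) of \cite[Theorem 1.3]{CMO}. Remark~\ref{product fails} shows that it can fail in case (ib) of that theorem. We do not determine the numerical values of the finite constants in general; Grothendieck's constant is one of them.

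\subsection*{Structure of the article}
Section~\ref{basic} contains general properties of the constants and the proof of Proposition~\ref{product}. In Section~\ref{linear} we prove (ia), (ib) and (ic). Section~\ref{logarithmic} is devoted to (id). There we split each family into dyadic levels, and both the upper and the lower bound come down to counting the $m$-tuples of levels with a given sum. In Section~\ref{infinity} we prove (ii) by combining an entropy inequality with an analytic family of functions. Some consequences are collected in Section~\ref{applications}.

\subsection*{Notation}
Implicit constants in $\lesssim$ and $\asymp$ depend only on $m$ and on the exponents. For $s\ge1$, $s'$ is the conjugate exponent. We write $N=n_1\cdots n_m$, and $(\varepsilon_k)$ denotes independent random signs.

When proving upper bounds we assume that all the measure spaces are finite sets. To justify this, approximate the $f^i_k$ by simple functions and restrict $T$ to the spans of the corresponding disjoint characteristic functions. The restriction is determined by finitely many elements of $L^p(\nu)$, which can in turn be approximated by simple functions. On a few occasions, always with exponents at least one, we apply $T$ to complex functions. Splitting into real and imaginary parts shows that this only affects the implicit constants.

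\section{Basic properties of $k^{(\n)}_{\q,p}(r)$}\label{basic}

\subsection{Dependence on the variables and on $r$}
We agree that the constant equals $1$ when $m=0$.

\begin{lemma}\label{elementary}
\begin{enumerate}
\item[\rm (i)] The constant $k^{(\n)}_{\q,p}(r)$ does not increase if some $n_i$ is decreased or some variable is deleted. If $r\le p$, then
$$
k^{(\n)}_{\q,p}(r)\le n_m^{(1/r-1/q_m)_+}\,k^{(n_1,\dots,n_{m-1})}_{(q_1,\dots,q_{m-1}),p}(r).
$$
\item[\rm (ii)] $k^{(\n)}_{\q,p}(r)\le N^{|1/r-1/s|}\,k^{(\n)}_{\q,p}(s)$ for all $0<r,s\le\infty$.
\item[\rm (iii)] If all the exponents are at least one and $\frac1r=\frac{1-\vartheta}{r_0}+\frac\vartheta{r_1}$ with $0\le\vartheta\le1$, then $k^{(\n)}_{\q,p}(r)\lesssim k^{(\n)}_{\q,p}(r_0)^{1-\vartheta}\,k^{(\n)}_{\q,p}(r_1)^{\vartheta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (i) follows by adding zero functions, or a variable that ranges over a one-dimensional space. If $r\le p$, Minkowski's inequality gives
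$$
\|T(f^1,\dots,f^m)\|_{L^p(\ell^r)}\le\Big(\sum_k\|T(f^1,\dots,f^{m-1},f^m_k)\|^r_{L^p(\ell^r)}\Big)^{1/r}.
$$
It remains to use $(\sum_{k\le n}\|f_k\|_q^r)^{1/r}\le n^{(1/r-1/q)_+}\|f\|_{L^q(\ell^r)}$. This is Minkowski's inequality for $q\le r$, and it follows from H\"older's inequality and $\ell^r\subset\ell^q$ for $q>r$. Item (ii) comes from comparing the norms of $\ell^r$ and $\ell^s$ on both sides of \eqref{MZ}. Item (iii) is multilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BerLof}, as in \cite[Section 2]{CMO}.
\end{proof}

\subsection{Comparison with the linear constants}
For a finite family $f$ in $L^q(\mu)$, define
$$
[f]_{t,r}=\sup\big\{\|(Sf_k)_k\|_{L^t(\ell^r)}:\ \|S\colon L^q(\mu)\to L^t(\nu)\|\le1\big\},
$$
where $S$ is linear and $\nu$ is arbitrary. The following lemma treats one variable at a time, in the manner of \cite{BomPerVil,CMO}.

\begin{lemma}\label{iteration}
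Let $0<t<\infty$ and $t\le p$. Then $[f]_{p,r}\le[f]_{t,r}$. If also $t\le r$, then every $m$-linear operator $T$ with values in $L^p$ satisfies
$$
\|T(f^1,\dots,f^m)\|_{L^p(\ell^r)}\le\|T\|\prod_{i=1}^m[f^i]_{t,r}.
$$
\end{lemma}

\begin{proof}
Let $Z=L^p$, or let $Z=L^p(\ell^r)$ with $r\ge t$, regarded as a space of scalar functions on a finite set. Then $z\mapsto\||z|^{1/t}\|_Z^t$ is a lattice norm. By duality there is a set $\mathcal N$ of positive measures such that $\|z\|_Z=\sup_{\nu\in\mathcal N}\|z\|_{L^t(\nu)}$. An operator $S\colon L^q\to Z$ has norm at most $\|S\|$ as a map into each of these spaces $L^t(\nu)$. Hence
\begin{equation}\label{into Z}
\Big\|\Big(\sum_k|Sf_k|^r\Big)^{1/r}\Big\|_Z\le\|S\|\,[f]_{t,r}.
\end{equation}
The choice $Z=L^p$ gives the first assertion, and the second one for $m=1$. For $m\ge2$, the operator $SF=T(f^1,\dots,f^{m-1},F)$ maps into $Z=L^p(\ell^r)$ with norm at most $\|T\|\prod_{i<m}[f^i]_{t,r}$, by induction. Apply \eqref{into Z} to $S$ and $f^m$.
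\end{proof}

\begin{proof}[Proof of Proposition~\ref{product}]
For the first inequality we test \eqref{MZ}, as in \cite{CMO}, on operators $S_1F^1\otimes\cdots\otimes S_mF^m$ with values in $L^p$ of a product measure; both sides then factor. The second inequality is Lemma~\ref{iteration} with $t=\min\{p,r\}$, unless $p=r=\infty$. In that case all the constants equal $1$ by Lemma~\ref{elementary}(i). The two bounds coincide when $p\le r$. When $r<p$, Lemma~\ref{elementary}(i) lets us delete every variable with $q_i\le r$ at no cost, which gives the other case of equality.
\end{proof}

\section{The cases governed by the linear constants}\label{linear}

Most of this section concerns $m=1$. We claim no novelty for that case, which for exponents at least one is the subject of \cite{DefJun,GasMal}. Proofs are included because we need all positive exponents, as well as the weighted estimate in Lemma~\ref{weighted}.

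We use two known tools. The first one is
\begin{equation}\label{r=2}
k_{q,p}(2)<\infty\qquad\text{for all }0<p,q\le\infty.
\end{equation}
This is due to Marcinkiewicz and Zygmund for $q<\infty$ and to Grothendieck for $q=\infty$, $p\ge1$. For $p<1$ it is contained in \cite[Theorem 3.3]{Kal}. By Proposition~\ref{product}, $k_{\q,p}(2)$ is therefore always finite.

The second tool is a sequence $(w_k)$ of independent $s$-stable variables, $0<s<2$, with characteristic function $e^{-|x|^s}$ (see \cite[Chapter 1]{SamTaq}). They satisfy $\Prob(|w_k|>x)\asymp x^{-s}$ for $x\ge1$ and, for $0<t<s$,
\begin{equation}\label{stable}
\Big(\E\Big|\sum_ka_kw_k\Big|^t\Big)^{1/t}=c_{s,t}\|a\|_s,\qquad c_{s,t}^t=C_t\,\Gamma(1-t/s),
\end{equation}
where $C_t>0$ depends only on $t$.

\begin{lemma}\label{weighted}
Let $0<r<\bar q=\min\{q,2\}$ and $0<t<\infty$. For every probability vector $(\pi_k)$ and every family $f$ in $L^q$,
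$$
\big[(\pi_k^{1/r-1/\bar q}f_k)_k\big]_{t,r}\lesssim\|f\|_{L^q(\ell^{\bar q})}.
$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|(\pi_k^{1/r-1/\bar q}x_k)_k\|_r\le\|x\|_{\bar q}$. Together with \eqref{r=2}, this settles the case $q\ge2$.

Let $q<2$. By Lemma~\ref{iteration} we may assume $t<r$. Put $g_k=\pi_k^{1/r-1/q}f_k$ and $a_k=\|g_k\|_q$, so that $\|a\|_r\le\|f\|_{L^q(\ell^q)}$. Take independent sequences $(w_k)$ and $(w'_k)$ that are $r$-stable and $q$-stable, respectively. Let $\|S\|\le1$. By \eqref{stable}, symmetry and the inequality $\E|\sum\varepsilon_kx_k|^q\le\sum|x_k|^q$,
$$
\|(Sg_k)_k\|^t_{L^t(\ell^r)}\lesssim\E\Big\|\sum_k\varepsilon_kw_kg_k\Big\|_q^t\le\E\Big(\sum_k|a_kw_k|^q\Big)^{t/q}.
$$
Two more applications of \eqref{stable} show that the right-hand side is comparable to
$$
\E\Big|\sum_ka_kw_kw'_k\Big|^t\asymp\E\Big(\sum_k|a_kw'_k|^r\Big)^{t/r}\le c_{q,r}^t\|a\|_r^t.\qedhere
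$$
\end{proof}

\subsection{The case $r\le2$}

\begin{proof}[Proof of Theorem~\ref{main theorem}(ia)]
Suppose first that $m=1$. By \eqref{r=2} we may take $r<2$.

If $r<\bar q$, Lemma~\ref{weighted} with $\pi_k=1/n$ gives $k^{(n)}_{q,p}(r)\lesssim n^{1/r-1/\bar q}$. By Khinchine's inequality, the operator $\ell^q_n\to L^p$ given by $e_k\mapsto\varepsilon_k$ has norm $\lesssim n^{1/\bar q-1/q}$. Testing it on $f_k=e_k$ gives the matching lower bound.

If $q<r$, put $t=\min\{p,q\}$. For $S\colon L^q\to L^t$ of norm one and $r$-stable $w_k$,
$$
c_{r,t}\|(Sf_k)_k\|_{L^t(\ell^r)}\le\Big(\E\Big\|\sum_kw_kf_k\Big\|_q^q\Big)^{1/q}=c_{r,q}\|f\|_{L^q(\ell^r)}.
$$
This is the classical bound $k_{q,p}(r)\le c_{r,q}/c_{r,t}$.

If $r=q\le p$, the constant is $1$ by Lemma~\ref{elementary}(i). Finally, let $p<q=r$ and $s=q+\frac{2-q}{2\log(en)}$. Lemma~\ref{elementary}(ii), the classical bound and \eqref{stable} give
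$$
k^{(n)}_{q,p}(q)\lesssim c_{s,q}/c_{s,p}\lesssim(s-q)^{-1/q}\asymp(\log2n)^{1/q}.
$$
For the reverse estimate, let $w_k$ be $q$-stable. The operator $\ell^q_n\to L^p$ given by $e_k\mapsto w_k$ has norm $c_{q,p}$. The variable $\sum_{k\le n}\min\{|w_k|^q,n\}$ has mean $\asymp n\log2n$ and variance $\lesssim n^2$. So, for large $n$, we have $\sum_{k\le n}|w_k|^q\gtrsim n\log2n$ with probability at least $1/2$. Testing on $f_k=e_k$ finishes the linear case.

In all these cases $k^{(n)}_{q,p}(r)\asymp k^{(n)}_{q,\min\{p,r\}}(r)$. Thus Proposition~\ref{product} gives the result for every $m$.
\end{proof}

\subsection{The case $r>2$, $r\ge p$}

\begin{proof}[Proof of Theorem~\ref{main theorem}(ib) and (ic)]
Since $p\le r$, Proposition~\ref{product} reduces the proof to $m=1$. We distinguish three cases.

If $q>1$ and $p\ge1$, passing to adjoints gives $k^{(n)}_{q,p}(r)=k^{(n)}_{p',q'}(r')$. Here $q'<\infty$ and $r'<2$, so (ia) applies and gives the stated formulas.

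If $q<1$, or if $q=1\le p$, then $k_{q,p}(1)<\infty$ by (ia). For each point $\omega$ of the underlying finite set, let $g_\omega=\|(f_k(\omega))_k\|_r\,\chi_{\{\omega\}}$. The triangle inequality in $\ell^r$ gives $\|(Sf_k)_k\|_r\le\sum_\omega|Sg_\omega|$ pointwise. Since $\|g\|_{L^q(\ell^1)}=\|f\|_{L^q(\ell^r)}$, we get $k_{q,p}(r)\le k_{q,p}(1)$.

If $p<1\le q$, the upper bound $n^{1/2-1/r}$ follows from \eqref{r=2} and Lemma~\ref{elementary}(ii). For the lower bound, let $d_1F,\dots,d_nF$ be the dyadic martingale differences of a function $F$ on $\{-1,1\}^n$. Define $SF(\omega,l)=\sqrt n\,d_lF(\omega)$ on $\{-1,1\}^n\times\{1,\dots,n\}$, where both sets carry the uniform probability. H\"older's inequality and the weak type $(1,1)$ of the martingale square function \cite{Bur} give
$$
\|SF\|_p\le\Big\|\Big(\sum_l|d_lF|^2\Big)^{1/2}\Big\|_p\lesssim\|F\|_1\le\|F\|_q.
$$
For $f_k(\omega)=\omega_k$ we have $\|f\|_{L^q(\ell^r)}=n^{1/r}$ and $\|(Sf_k)_k\|_{L^p(\ell^r)}=\sqrt n$.
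\end{proof}

\section{The case $2<r<p<\infty$}\label{logarithmic}

In this section we prove Theorem~\ref{main theorem}(id). By monotonicity in the lengths we may assume that $n_i=2^{M_i-1}$ with $M_i\in\N$. Put
$$
a=\frac12-\frac1r,\qquad b=\frac1r-\frac1p,\qquad R=\frac{\prod_{i\in A}M_i}{\max_{i\in A}M_i}.
$$
Then $\beta=\frac{a}{(a+b)p'}$, and we have to show that $k^{(\n)}_{\q,p}(r)\asymp R^\beta$. For a tuple of nonnegative integers $\lv$, we denote by $|\lv|$ the sum of its entries.

\subsection{The upper bound}
By (ic), the linear inequality with $r=p<q$ fails by a logarithm. The next lemma shows that there is no loss for families in which each member has a prescribed size.

\begin{lemma}\label{flat}
Let $2<p<q\le\infty$. Suppose that $g=(g_\alpha)$ is a finite family in $L^q(\mu)$, and that $W\in L^q(\mu)$ and $\tau_\alpha\in(0,1]$ satisfy
$$
|g_\alpha|\le\tau_\alpha^{1/p}W,\qquad\sum_\alpha\tau_\alpha\chi_{\{g_\alpha\ne0\}}\le3.
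$$
Then $[g]_{p,p}\lesssim\|W\|_q$.
\end{lemma}

\begin{proof}
Let $S\colon L^q(\mu)\to L^p$ have norm one, and assume first that $q<\infty$. Take independent symmetric variables $\zeta_\alpha\in\{-1,0,1\}$ with $\Prob(\zeta_\alpha\ne0)=\tau_\alpha$, and put $G=\sum_\alpha\tau_\alpha^{-1/p}\zeta_\alpha g_\alpha$. Condition on the $|\zeta_\alpha|$ and use $\E|\sum\varepsilon_\alpha x_\alpha|^p\ge\sum|x_\alpha|^p$. This gives
$$
\sum_\alpha\|Sg_\alpha\|_p^p\le\E\|SG\|_p^p\le\big(\E\|G\|_q^q\big)^{p/q}.
$$
Now $|G|\le WY$, where $Y=\sum_\alpha|\zeta_\alpha|\chi_{\{g_\alpha\ne0\}}$. At each point, independence gives $\E e^Y\le e^{3(e-1)}$. Hence $\E\|G\|_q^q\lesssim\|W\|_q^q$.

Let $q=\infty$. Since $L^p$ has cotype $p$, Maurey's theorem \cite[Theorem 11.14]{DieJarTon} shows that the $2p$-summing norm of $S$ is bounded by a constant depending only on $p$. Pietsch's domination theorem then gives a probability measure $\mu'$ on the underlying finite set such that $\|SF\|_p\lesssim\|F\|_{L^{2p}(\mu')}$ for all $F$. We conclude by applying the first case to $L^{2p}(\mu')$.
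\end{proof}

We next describe the decomposition into levels. Let $f=(f_k)$ be a family of length $n=2^{M-1}$, let $1\le\rho<\infty$, and put $W=(\sum_k|f_k|^\rho)^{1/\rho}$. Let $l(k,\omega)$ be the largest $l\in\{0,\dots,M-1\}$ such that $|f_k(\omega)|\le2^{-l/\rho}W(\omega)$. Then $2^{-l(k,\omega)}$ either equals $1/n$ or is less than $2|f_k(\omega)|^\rho/W(\omega)^\rho$. Therefore
\begin{equation}\label{levels}
\sum_k2^{-l(k,\omega)}\le3.
\end{equation}
Write $e(x)=e^{2\pi\mathrm ix}$. For $1\le s<\infty$ and $x\in\R$, define the families
$$
f_l[s]=\big(2^{l(1/\rho-1/s)}f_k\,\chi_{\{l(k,\cdot)=l\}}\big)_k,\qquad f[s,x]=\sum_le(lx)f_l[s],
$$
with $f_l[s]=0$ for $l\notin\{0,\dots,M-1\}$. Thus $f=\sum_lf_l[\rho]$, and every member of $f_l[s]$ is bounded in modulus by $2^{-l/s}W$. For fixed $k$, different levels have disjoint supports. So \eqref{levels} gives the pointwise estimate
\begin{equation}\label{renormalized}
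\|f[s,x]\|_{\ell^s}^s=\sum_l\|f_l[s]\|_{\ell^s}^s\le3W^s.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main theorem}(id)]
Assume first that $q_i\ge p$ for all $i$. Put $I=\{i:q_i>p\}$ and $J=\{i:q_i=p\}$. Let
$$
\|T\|=\|f^i\|_{L^{q_i}(\ell^r)}=\|h\|_{L^{p'}(\ell^{r'})}=1,
$$
where $h$ is a family indexed by $\kk$. We must estimate $\langle T(f^1,\dots,f^m),h\rangle$, where $\langle g,h\rangle=\sum_\kk\int g_\kk h_\kk\,d\nu$.

Decompose each $f^i$ with $\rho=r$, and decompose $h$ with $\rho=r'$. For $j\in\mathbb Z$ and $2\le s\le p$, let
$$
\Psi_j(s)=\sum_{\lv}\big\langle T(f^1_{l_1}[s],\dots,f^m_{l_m}[s]),\ h_{|\lv|-j}[s']\big\rangle.
$$
Since $1/r'-1/s'=-(1/r-1/s)$, we have $\Psi_j(s)=2^{j(1/r-1/s)}\Psi_j(r)$. Consequently,
\begin{equation}\label{Psi}
\langle T(f^1,\dots,f^m),h\rangle=\sum_j\Psi_j(r),\qquad\Psi_j(r)=2^{ja}\Psi_j(2)=2^{-jb}\Psi_j(p).
\end{equation}

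For $s=2$ we write
$$
\Psi_j(2)=\int_0^1\big\langle T(f^1[2,x],\dots,f^m[2,x]),\ h[2,-x]\big\rangle\,e(-jx)\,dx.
$$
By \eqref{renormalized} and the finiteness of $k_{\q,p}(2)$, this gives $|\Psi_j(2)|\lesssim1$.

For $s=p$ we split $\lv=(\lv_I,\lv_J)$. Let $V_{\lv_I}(x)$ be the family obtained by applying $T$ to $f^i_{l_i}[p]$ in the variables $i\in I$ and to $f^i[p,x]$ in the variables $i\in J$. Its Fourier coefficients are
$$
V_{\lv_I,\sigma}=\sum_{|\lv_J|=\sigma}T(f^1_{l_1}[p],\dots,f^m_{l_m}[p]).
$$
For $i\in I$, gather the members of all the $f^i_l[p]$ into one family indexed by $(k,l)$. By \eqref{levels}, it satisfies the hypotheses of Lemma~\ref{flat} with $\tau_{(k,l)}=2^{-l}$. For $i\in J$ we use \eqref{renormalized} and the trivial bound $[g]_{p,p}\le\|g\|_{L^p(\ell^p)}$ for families in $L^p$. Lemma~\ref{iteration} then gives
$$
\sum_{\lv_I}\|V_{\lv_I}(x)\|^p_{L^p(\ell^p)}\lesssim1\qquad\text{for every }x.
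$$
Since $p\ge2$, the $\ell^p$ norm of the Fourier coefficients of a scalar function is at most its norm in $L^p[0,1]$. Integrating in $x$, we obtain
$$
\sum_{\lv_I,\sigma}\|V_{\lv_I,\sigma}\|^p_{L^p(\ell^p)}\lesssim1.
$$
Here $l_i$ takes $M_i$ values. The index $\sigma$ takes at most $m\max_{i\in J}M_i$ values, and is absent if $J$ is empty. Once $|\lv_I|+\sigma$ is prescribed, any one of the coordinates of $(\lv_I,\sigma)$ is determined by the others. So each value of this sum occurs at most $mR$ times. By H\"older's inequality and \eqref{renormalized},
\begin{align*}
|\Psi_j(p)|&=\Big|\sum_{\lv_I,\sigma}\big\langle V_{\lv_I,\sigma},\ h_{|\lv_I|+\sigma-j}[p']\big\rangle\Big|\\
&\lesssim\Big(R\sum_v\|h_v[p']\|^{p'}_{L^{p'}(\ell^{p'})}\Big)^{1/p'}\lesssim R^{1/p'}.
\end{align*}
Inserting both estimates in \eqref{Psi}, we get
$$
k^{(\n)}_{\q,p}(r)\lesssim\sum_{j\in\mathbb Z}\min\{2^{ja},\,2^{-jb}R^{1/p'}\}\lesssim R^\beta.
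$$

Now let $\q$ be arbitrary. By Lemma~\ref{elementary}(i) we may delete the variables with $q_i\le r$, so that all the exponents exceed one. Choose $s\in(r,p)$ larger than every $q_i$ that is less than $p$. At the exponent $s$, all the variables with $q_i<p$ can be deleted. The case already treated gives $k^{(\n)}_{\q,p}(s)\lesssim R^{\beta(s)}$, where $\beta(s)=\frac{1/2-1/s}{(a+b)p'}$. Finally, apply Lemma~\ref{elementary}(iii) with $r_0=2$ and $r_1=s$. Since $\vartheta=a/(1/2-1/s)$, the resulting exponent is $\vartheta\beta(s)=\beta$.
\end{proof}

\subsection{The lower bound}
We need the following special case of the Lions-Peetre $J$-method \cite[Chapter 3]{BerLof}.

\begin{lemma}\label{J method}
Let $2<p<q\le\infty$. Suppose that the vectors $u_0,u_1,\dots$ satisfy $\|u_l\|_s\le2^{l(1/s-1/p)}\alpha_l$ for $s=2$ and for $s=q$. Then, for all $y_l\in\ell^p$,
$$
\Big\|\sum_lu_l\otimes y_l\Big\|_p\lesssim\Big(\sum_l\alpha_l^p\|y_l\|_p^p\Big)^{1/p}.
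$$
\end{lemma}

\begin{proof}
The left-hand side is at most $\|\sum_l\|y_l\|_p|u_l|\|_p$. After absorbing $\|y_l\|_p$ into $u_l$ and $\alpha_l$, it suffices to prove $\|u\|_p\lesssim\|\alpha\|_p$ for $u=\sum_l|u_l|$. Let $u^*$ be the decreasing rearrangement of $u$, and let $j\ge0$. Estimating the terms with $l\le j$ in $\ell^2$ and the others in $\ell^q$, we find
$$
2^{j/p}u^*(2^{j+1}-1)\le\sum_{l\le j}2^{-(j-l)(1/2-1/p)}\alpha_l+\sum_{l>j}2^{-(l-j)(1/p-1/q)}\alpha_l.
$$
Since $\|u\|_p^p\le\sum_j2^{j+1}u^*(2^{j+1}-1)^p$, Young's convolution inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main theorem}(id)]
There is nothing to prove if $A$ has at most one element. After deleting and reordering variables, we may assume that $A=\{1,\dots,m\}$, that $q_1,\dots,q_{m-1}>p$ and that $q_m\ge p$. Define $\lambda\ge1$ by $\lambda^{a+b}=R^{1/p'}$.

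\emph{The operator.} For $0\le l<M_i$, let $\Omega_{i,l}$ be the set of vectors $\xi\in\{-1,0,1\}^{n_i}$ with exactly $2^{-l}n_i$ nonzero coordinates. Let $\mu_i$ be the measure on $\bigcup_l\Omega_{i,l}$ whose restriction to each $\Omega_{i,l}$ is the uniform probability. For $F\in L^{q_i}(\mu_i)$, put
$$
u^i_l(F)=2^{l/p'}\Big(\int_{\Omega_{i,l}}F(\xi)\,\xi_k\,d\mu_i(\xi)\Big)_{k=1}^{n_i}.
$$
On $\Omega_{i,l}$ the coordinates $\xi_k$ are orthogonal, and $|\xi_k|=\xi_k^2$ has mean $2^{-l}$. Hence $\|\sum_kx_k\xi_k\|_{L^{s'}(\Omega_{i,l})}\le2^{-l/s'}\|x\|_{s'}$ for $2\le s\le\infty$, by conditioning on the support of $\xi$ and using $\E|\sum\varepsilon_kx_k|^{s'}\le\sum|x_k|^{s'}$. By duality,
\begin{equation}\label{u estimate}
\|u^i_l(F)\|_s\le2^{l(1/s-1/p)}\|F\|_{L^{q_i}(\Omega_{i,l})},\qquad2\le s\le q_i.
\end{equation}
For $0\le v\le\sum_i(M_i-1)$, let $R_v$ be the number of tuples $\lv$ with $0\le l_i<M_i$ and $|\lv|=v$. Note that $R_v\le R$. Set
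$$
U_v=U_v(F^1,\dots,F^m)=\sum_{|\lv|=v}u^1_{l_1}(F^1)\otimes\cdots\otimes u^m_{l_m}(F^m)\in\R^N.
$$
On a probability space $\Sigma_v$, take independent symmetric variables $\zeta_{v,\kk}\in\{-1,0,1\}$ with $\Prob(\zeta_{v,\kk}\ne0)=\eta_v:=2^{-v}/\lambda$. Let $\nu$ be the sum of these probability measures on the disjoint union of the $\Sigma_v$. We define
$$
T(F^1,\dots,F^m)=\eta_v^{-1/p}\sum_\kk U_v(\kk)\,\zeta_{v,\kk}\qquad\text{on }\Sigma_v.
$$

\emph{Its norm.} Rosenthal's inequality \cite{Ros} states that $\|\sum X_k\|_p\lesssim(\sum\|X_k\|_p^p)^{1/p}+(\sum\|X_k\|_2^2)^{1/2}$ for independent variables of mean zero. Thus
$$
\|T(F^1,\dots,F^m)\|_{L^p(\Sigma_v)}\lesssim\|U_v\|_p+\eta_v^{a+b}\|U_v\|_2.
$$
Put $\alpha_\lv=\prod_i\|F^i\|_{L^{q_i}(\Omega_{i,l_i})}$. Apply Lemma~\ref{J method} successively in the first $m-1$ variables. After this, $l_m$ is determined by $v$ and the other indices, and in the last variable we use \eqref{u estimate} with $s=p$. The result is
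$$
\|U_v\|_p\lesssim\Big(\sum_{|\lv|=v}\alpha_\lv^p\Big)^{1/p}.
$$
By \eqref{u estimate} with $s=2$, H\"older's inequality and the choice of $\lambda$,
$$
\eta_v^{a+b}\|U_v\|_2\le\lambda^{-(a+b)}\sum_{|\lv|=v}\alpha_\lv\le\Big(\sum_{|\lv|=v}\alpha_\lv^p\Big)^{1/p}.
$$
Summing over $v$ gives $\|T(F^1,\dots,F^m)\|_p^p\lesssim\prod_i\sum_l\|F^i\|^p_{L^{q_i}(\Omega_{i,l})}$. Therefore
\begin{equation}\label{norm T}
\|T\|\lesssim\prod_{i=1}^mM_i^{1/p-1/q_i}.
\end{equation}

\emph{The test functions.} Let $f^i_k(\xi)=2^{l/r}\xi_k$ on $\Omega_{i,l}$. Then $\sum_k|f^i_k|^r=n_i$ everywhere, so
\begin{equation}\label{norm f}
\|f^i\|_{L^{q_i}(\ell^r)}=n_i^{1/r}M_i^{1/q_i}.
\end{equation}
We have $u^i_l(f^i_k)=2^{lb}e_k$, and hence $T(f^1_{k_1},\dots,f^m_{k_m})=\eta_v^{-1/p}2^{vb}R_v\,\zeta_{v,\kk}$ on $\Sigma_v$. Since $p>r$, the norm of $(\zeta_{v,\kk})_\kk$ in $L^p(\ell^r)$ is at least its norm in $L^r(\ell^r)$, which is $(N\eta_v)^{1/r}$. It follows that
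$$
\|T(f^1,\dots,f^m)\|_{L^p(\ell^r)}\ge N^{1/r}\lambda^{-b}\Big(\sum_vR_v^p\Big)^{1/p}.
$$
There are at most $m\max_iM_i$ values of $v$, and $\sum_vR_v=\prod_iM_i$. So H\"older's inequality gives $(\sum_vR_v^p)^{1/p}\gtrsim R^{1/p'}\prod_iM_i^{1/p}$. Comparing with \eqref{norm T} and \eqref{norm f}, we conclude that
$$
k^{(\n)}_{\q,p}(r)\gtrsim\lambda^{-b}R^{1/p'}=\lambda^a=R^\beta.\qedhere
$$
\end{proof}

\section{The case $p=\infty$}\label{infinity}

An operator with values in $L^\infty$ of a finite set is a finite collection of scalar forms, so here it is enough to consider $m$-linear forms. Let $\Phi$ be the minimum in Theorem~\ref{main theorem}(ii). Apply the minimax theorem to $\sum_i(\gamma_i-\theta_i\delta_i)x_i$, with $\theta$ a probability vector and $0\le x_i\le\log n_i$. This gives the second expression
\begin{equation}\label{minimax}
\Phi=\max_{1\le t_i\le n_i}\ \frac{t_1^{\gamma_1}\cdots t_m^{\gamma_m}}{\max_it_i^{\delta_i}}.
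\end{equation}
Restricting the $t_i$ to integers changes the maximum by a bounded factor.

\subsection{The lower bound}
As in \cite{CMO}, we use forms with random signs, but the dimensions are now allowed to differ. The norm estimate that we need is of Kahane-Salem-Zygmund type (compare \cite{PelSerSil}). We derive it by Chevet's comparison argument.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main theorem}(ii)]
Fix integers $1\le t_i\le n_i$, and suppose first that all $q_i>1$. For $x^i$ in the unit ball of $\ell^{\bar q_i}_{t_i}$, consider the processes
$$
\sum_\kk g_\kk\,x^1_{k_1}\cdots x^m_{k_m}\qquad\text{and}\qquad\sqrt m\sum_{i,k}g^i_kx^i_k,
$$
with independent standard Gaussian coefficients. These balls are contained in the Euclidean ones, so
$$
\|x^1\otimes\cdots\otimes x^m-y^1\otimes\cdots\otimes y^m\|_2^2\le m\sum_i\|x^i-y^i\|_2^2.
$$
By the Sudakov-Fernique inequality \cite[Section 3.3]{LedTal}, the expected supremum of the first process is $\lesssim\sum_i\E\|g^i\|_{(\bar q_i)'}\lesssim\max_it_i^{\delta_i}$. By Jensen's inequality the same bound holds with $\varepsilon_\kk$ in place of $g_\kk$. Hence there is a form $T$ with coefficients $\pm1$ such that
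$$
\|T\colon\ell^{q_1}_{t_1}\times\cdots\times\ell^{q_m}_{t_m}\to\R\|\lesssim\max_it_i^{\delta_i}\cdot\prod_it_i^{1/\bar q_i-1/q_i}.
$$
This remains true if some $q_i\le1$: construct the form in the other variables, and multiply it by the norm one functionals $\sum_kx^i_k$. Now test \eqref{MZ} on the unit vector bases. The left-hand side is $\prod_it_i^{1/r}$, and the $i$-th family has norm $t_i^{1/q_i}$. By \eqref{minimax}, $k^{(\n)}_{\q,\infty}(r)\gtrsim\Phi$.
\end{proof}

\subsection{The upper bound}
The plan is to interpolate between estimates in which one variable is measured in $\ell^1$, as in the proof of the Bohnenblust-Hille inequality in \cite{ABPS}. Done directly, this would involve the constants $k^{(n)}_{q_i,1}(q_i)$, which grow logarithmically when $1<q_i<2$. We avoid this loss by using Lemma~\ref{weighted}, with weights given by the marginals of the array to be estimated.

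Let $H(X)$ denote the Shannon entropy of a finitely valued random variable $X$. Jensen's inequality gives the Gibbs inequality
\begin{equation}\label{Gibbs}
\E\log|y_X|+\frac1sH(X)\le\log\|y\|_s,
\end{equation}
with equality when the law of $X$ is proportional to $|y|^s$.

\begin{lemma}\label{entropy}
Let $1\le r<\min_j\bar q_j$, and let $T$ be a form of norm one on $L^{q_1}\times\cdots\times L^{q_m}$. Let $g^1,\dots,g^m$ be complex families with $\|g^j\|_{L^{q_j}(\ell^{\bar q_j})}\le1$. Then every random multi-index $X=(X_1,\dots,X_m)$ satisfies
\begin{equation}\label{entropy estimate}
\E\log|T(g^1_{X_1},\dots,g^m_{X_m})|+\frac1rH(X)\le C+\sum_{j=1}^m\gamma_jH(X_j),
\end{equation}
where $C$ depends only on $m,\q,r$. If in addition $\|g^i\|_{L^{q_i}(\ell^1)}\le1$ for one given $i$, then $\delta_iH(X_i)$ may be subtracted from the right-hand side.
\end{lemma}

\begin{proof}
Let $\pi^j$ be the law of $X_j$, so that $\E\log\pi^j_{X_j}=-H(X_j)$. Write $T_\kk=T(g^1_{k_1},\dots,g^m_{k_m})$. By Lemmas~\ref{iteration} and \ref{weighted} with $t=1$, the array $T_\kk\prod_j(\pi^j_{k_j})^{\gamma_j}$ has bounded $\ell^r$ norm. Applying \eqref{Gibbs} to it gives \eqref{entropy estimate}.

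Suppose now that $\|g^i\|_{L^{q_i}(\ell^1)}\le1$. Every combination of the $g^i_k$ with unimodular coefficients lies in the unit ball of $L^{q_i}$. So inserting the family $g^i$ in $T$ produces an $(m-1)$-linear operator with values in $\ell^1$ and with norm $\lesssim1$. Put
$$
y_\kk=T_\kk\prod_{j\ne i}(\pi^j_{k_j})^{\gamma_j},\qquad z_k=\Big(\sum_{\kk:\,k_i=k}|y_\kk|^r\Big)^{1/r}.
$$
The same two lemmas, applied to this operator, give $\|z\|_1\lesssim1$. We use \eqref{Gibbs} conditionally on $X_i$ with $s=r$, and then for $X_i$ with $s=1$:
$$
\E\log|y_X|+\frac1r\big(H(X)-H(X_i)\big)\le\E\log z_{X_i}\le C-H(X_i).
$$
Since $1/r-1=\gamma_i-\delta_i$, this is the improved estimate.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main theorem}(ii)]
We begin with some reductions. By Lemma~\ref{elementary}(i), a variable with $q_i\le\max\{1,r\}$ can be deleted at the cost of a factor $n_i^{(1/r-1/q_i)_+}$. The deletion divides $\Phi$ by at least this factor: in \eqref{minimax}, take $t_i=1$ if $q_i\le r$, and $t_i=n_i$ if $r<q_i\le1$. So we assume that $q_i>\max\{1,r\}$ for all $i$.

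If $r\ge2$, interpolation between $k_{\q,\infty}(2)<\infty$ and $k_{\q,\infty}(\infty)=1$ shows that the constants are bounded, and $\Phi\ge1$. If $r=1$, then $\gamma_i=\delta_i$, and the maximum in \eqref{minimax} is attained at $t_i=n_i$. Hence, for $r<1$, the value of $\Phi$ is at least $N^{1/r-1}$ times its value for $r=1$. By Lemma~\ref{elementary}(ii), the case $r<1$ follows from the case $r=1$.

We are left with $1\le r<\min_i\bar q_i$, where $0<\gamma_i\le\delta_i$. Take a vector $\theta$ that attains the minimum defining $\Phi$, and replace each $\theta_i$ by $\min\{\theta_i,\gamma_i/\delta_i\}$. Then
\begin{equation}\label{theta}
\sum_i\theta_i\le1,\qquad0\le\theta_i\delta_i\le\gamma_i,\qquad\log\Phi=\sum_i(\gamma_i-\theta_i\delta_i)\log n_i.
\end{equation}
The middle condition says that $\theta_i+(1-\theta_i)/\bar q_i\le1/r$. As $1/r\le1$, there is $\sigma_i\in[1,\bar q_i]$ with
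$$
\theta_i+\frac{1-\theta_i}{\sigma_i}=\frac1r.
$$
Choose disjoint arcs $E_i$ of the unit circle, of normalized lengths $\theta_i$. Let $\varphi_i$ be the analytic function in the unit disc with $\varphi_i(0)=1/r$ whose real part is the Poisson integral of the function equal to $1$ on $E_i$ and to $1/\sigma_i$ elsewhere.

Let $\|T\|=\|f^i\|_{L^{q_i}(\ell^r)}=1$, and assume that $T(f^1,\dots,f^m)\ne0$. With $W_i=(\sum_k|f^i_k|^r)^{1/r}$, define
$$
g^i_k(z)=W_i\operatorname{sgn}(f^i_k)\big(|f^i_k|/W_i\big)^{r\varphi_i(z)},
$$
which is understood to be zero where $f^i_k=0$. Then $g^i(0)=f^i$. For almost every $z$ on the circle, the $\ell^s$ norm of $g^i(z)$ equals $W_i$ pointwise, where $1/s=\operatorname{Re}\varphi_i(z)$. Thus $\|g^i(z)\|_{L^{q_i}(\ell^{\bar q_i})}\le1$ almost everywhere on the circle, and $\|g^i(z)\|_{L^{q_i}(\ell^1)}\le1$ almost everywhere on $E_i$.

Let $X$ have law proportional to $|T(f^1_{k_1},\dots,f^m_{k_m})|^r$. Each function $G_\kk(z)=T(g^1_{k_1}(z),\dots,g^m_{k_m}(z))$ is bounded and analytic, so $\log|G_\kk(0)|$ is at most the mean of $\log|G_\kk|$ over the circle. By the case of equality in \eqref{Gibbs} and by Lemma~\ref{entropy},
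\begin{align*}
\log\|T(f^1,\dots,f^m)\|_r&=\E\log|G_X(0)|+\frac1rH(X)\\
&\le\int_0^1\Big(\E\log|G_X(e^{2\pi\mathrm ix})|+\frac1rH(X)\Big)dx\\
&\le C+\sum_i(\gamma_i-\theta_i\delta_i)H(X_i).
\end{align*}
Since $H(X_i)\le\log n_i$, \eqref{theta} bounds the last expression by $C+\log\Phi$. This completes the proof of Theorem~\ref{main theorem}.
\end{proof}

\section{Applications}\label{applications}

\subsection{Equal lengths and multiple summing forms}

\begin{proof}[Proof of Corollary~\ref{equal lengths}]
In (i), the set $A$ has $D+1$ elements, and at least one $q_i$ exceeds $p$. Both assertions follow from Theorem~\ref{main theorem}(id). In (ii), the formula for $\kappa$ is Theorem~\ref{main theorem}(ii). We have $\kappa=0$ if and only if some probability vector satisfies $\theta_i\ge\gamma_i/\delta_i$ whenever $\gamma_i>0$. For these indices $\gamma_i/\delta_i=1-(\bar q_i)'/r'$, which gives the criterion.
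\end{proof}

For $r\ge1$, the weak $\ell^r$ norm of a family in $c_0$ is its norm in $\ell^\infty(\ell^r)$. So, when $p=q_1=\cdots=q_m=\infty$, the constant $k^{(n)}_{\q,p}(r)$ is the largest multiple $r$-summing norm, computed with $n$ vectors in each variable, of an $m$-linear form of norm one on $c_0$. Corollary~\ref{equal lengths}(ii) then reads as follows.

\begin{corollary}
For $1\le r<\infty$, this largest norm is of order $n^{(\frac mr-\frac{m+1}2)_+}$. In particular, all bounded $m$-linear forms on $c_0$ are multiple $r$-summing if and only if $r\ge\frac{2m}{m+1}$.
\end{corollary}

This includes the range $\frac{2m}{m+1}\le r<2$, which was listed as unknown in \cite[Section 4]{AraPel}.

\subsection{The product formula for $r<p<\infty$}
Even when the constants are finite, the first inequality in Proposition~\ref{product} may be far from an equality.

\begin{remark}\label{product fails}\rm
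Let $2<q\le p<\infty$ and $\q=(q,\dots,q)$, and let $g$ be a standard Gaussian variable. Then $k_{q,p}(2)=1$ by \cite{DefJun}, but
$$
\|g\|_p^{-1}\|g\|_{q'}^{-m}\le k_{\q,p}(2)\le\|g\|_{q'}^{-m}.
$$
Since $\|g\|_{q'}<1$, the multilinear constant grows exponentially with $m$.

For the upper bound, use Proposition~\ref{product} and $k_{q,2}(2)=k_{2,q'}(2)\le\|g\|_{q'}^{-1}$. The last inequality is the classical bound of Section~\ref{linear} with Gaussian variables. For the lower bound, take independent standard Gaussian variables $(g_k)_{k\le n}$ and $(g_\kk)_\kk$, and put
$$
T(F^1,\dots,F^m)=\sum_\kk g_\kk\prod_{i=1}^m\E(F^ig_{k_i}).
$$
By duality, $\|(\E Fg_k)_k\|_2\le\|g\|_{q'}\|F\|_q$, so $\|T\|\le\|g\|_p\|g\|_{q'}^m$. For $f^i_k=g_k$, the left-hand side of \eqref{MZ} is at least $n^{m/2}$, while $n^{-1/2}\|f^i\|_{L^q(\ell^2)}\to1$ as $n\to\infty$.
\end{remark}

\end{document}
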